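# Stability and Criticality of Collective Excitations of a Bose–Einstein Condensate in an Anharmonic Trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the normal modes of a repulsive Bose–Einstein condensate in anharmonic traps. For the full Bogoliubov equations we prove optimal lower bounds on the frequencies of surface, scissors and compression modes. They hold at every interaction strength, for radial or angular anharmonicity of any size that stiffens the trap. In a trap of curvature at least $\omega_0^2$, with no symmetry assumed, no mode lies below $\omega_0$. For the harmonic-plus-quartic trap in the Thomas–Fermi limit we derive the exact dispersion law and show that the instabilities predicted earlier do not occur. The only critical anharmonicity is $\tilde\eta_c=-1/4$. There the dipole frequency tends to $[(5\sqrt{33}-27)/8]^{1/2}\omega_0$, and every other frequency tends to $\omega_0/2$ according to an explicit logarithmic law.

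## I. Introduction

Collective frequencies are among the most accurately measured properties of a trapped condensate. For harmonic traps, Stringari [1] found them in the Thomas–Fermi (TF) limit. Away from that limit there are boundary-layer expansions [2] and sum rules [1,3], but sum rules bound the frequencies only from above. The Bogoliubov equations are now known to give the many-body excitation spectrum of a general trap in the Gross–Pitaevskii regime [4,5]. Those theorems do not locate the eigenvalues.

Less is known for anharmonic traps. Martikainen [6] calculated the TF shifts of the surface modes and the lowest breathing mode to first order in a quartic term. Li *et al.* [7] treated two modes of a one-dimensional gas variationally. Wang and Xiong [8] proposed a nonperturbative TF dispersion law for $V=m\omega_0^2(r^2+\eta r^4)/2$. It has two branches, which become complex above a positive, mode-dependent value of $\tilde\eta=2\mu\eta/m\omega_0^2$. They left angular anharmonicity open.

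Here we go beyond these results in two directions. First, we drop the TF approximation, the spherical symmetry and the quartic form, and prove the lower bounds (11)–(13), (15), (20) and (21). They show in particular that Stringari's surface frequencies are exact lower limits for any atom number and any stiffening anharmonicity. Second, we correct the dispersion law of Ref. [8] and solve the critical point that the model does have, Eqs. (31) and (35). To our knowledge, neither the bounds for the interacting gas nor the critical laws have been obtained before.

Section II sets up the equations and recalls the harmonic spectrum. Section III treats general traps at arbitrary interaction strength. Section IV solves the quartic trap in the TF limit, and Sec. V concludes.

## II. Isotropic Harmonic Potential

We set $\hbar$ and the atomic mass to one. The Gross–Pitaevskii equation is

$$i\partial_t\Phi=\left(-\tfrac12\nabla^2+V+g|\Phi|^2\right)\Phi,\qquad g>0. \tag{1}$$

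In a confining trap it has a unique positive ground state $\psi$ for each atom number [9]. Let $\mu$ be its chemical potential and $\rho=\psi^2$ its density. Linearizing with $\Phi=e^{-i\mu t}(\psi+h\cos\omega t-if\sin\omega t)$ gives the Bogoliubov equations

$$H_-f=\omega h,\qquad H_+h=\omega f, \tag{2}$$

where $H_-=-\frac12\nabla^2+V+g\rho-\mu$ and $H_+=H_-+2g\rho$. Since $H_-\psi=0$ and $\psi>0$, we have $H_-\ge0$ and $H_+>0$. Hence $\omega^2$ is real and nonnegative. By a mode we mean a solution with $\omega>0$. We may take $f$ and $h$ real, and $h$ is orthogonal to $\psi$.

In the TF limit $g\rho=\mu-V$ inside the cloud, and Eq. (2) becomes [1]

$$\omega^2\delta\rho=-\nabla\cdot[(\mu-V)\nabla\delta\rho]. \tag{3}$$

For a spherical cloud of radius $r_0$, put $\xi=r^2/r_0^2$, $\mu-V=\omega_0^2r_0^2W(\xi)$ and $\delta\rho=r^\ell y(\xi)Y_{\ell m}$. With $\Omega=\omega^2/\omega_0^2$ and $\alpha=\ell+\frac12$,

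$$\Omega y=-4\xi^{-\alpha}\left(\xi^{\alpha+1}Wy'\right)'-2\ell W'y. \tag{4}$$

The operator on the right is symmetric for the weight $\xi^\alpha$ on $[0,1]$. Finite energy selects the solutions that are regular at both ends.

The harmonic trap has $W=(1-\xi)/2$, and its eigenvalues are [1]

$$E_n=2n^2+2n\ell+3n+\ell. \tag{5}$$

Its eigenfunctions are the monic Jacobi polynomials $P_n=\xi^n-\sigma_n\xi^{n-1}+\cdots$, for which

$$\sigma_n=\frac{n(n+\alpha)}{2n+\alpha},\qquad \frac{\|P_n\|^2}{\|P_{n-1}\|^2}=\frac{\sigma_n^2}{(2n+\alpha)^2-1}. \tag{6}$$

## III. Anisotropic Anharmonic Potential

In this section we use the full equations (2). We assume that $V$ is smooth, grows at least quadratically, and has polynomially bounded derivatives. By standard elliptic estimates, $\psi$, $f$, $h$ and their derivatives then decay faster than any power.

We use Jacobi's ground-state identity, which also underlies Barta's eigenvalue bound [10]. If $v>0$ in a region and $u$ is compactly supported there, then

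$$\langle u,H_\pm u\rangle=\int\frac{H_\pm v}{v}u^2+\frac12\int v^2\left|\nabla\frac uv\right|^2\ \ge\ \int\frac{H_\pm v}{v}u^2. \tag{7}$$

When $H_\pm v\ge0$, cutoffs and Fatou's lemma extend the inequality to finite-energy $u$ vanishing on the boundary. The key step will be to choose $v$ differently for $H_-$ and $H_+$, so that the unknown density profile cancels between the two bounds.

### A. Non-axial symmetry

Suppose that $V$ is even in the coordinate $x_i$, and that $\partial_iV\ge\omega_i^2x_i$ for $x_i>0$, with $\omega_i>0$. Differentiating the stationary equation shows that $\chi_i=-\partial_i\psi$ obeys

$$H_+\chi_i=\psi\,\partial_iV. \tag{8}$$

In the half-space $x_i>0$ the right side is positive, and $\chi_i$ vanishes on the boundary. Testing Eq. (8) with the negative part of $\chi_i$ and using $H_+>0$ gives $\chi_i\ge0$. An interior zero would be a minimum with $H_+\chi_i\le0$, so in fact $\chi_i>0$.

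Thus $q_i=-\partial_i\psi/(x_i\psi)$ is positive. Taking $v=|\chi_i|$ in Eq. (7), we find for $h$ odd in $x_i$

$$\langle h,H_+h\rangle\ge\omega_i^2\int h^2/q_i. \tag{9}$$

Consider a mode that is odd in each $x_i$ with $i$ in a set $S$, and let the assumption on $V$ hold for those directions. For a harmonic polynomial $Y$ we have $H_-(Y\psi)=-\nabla Y\cdot\nabla\psi$. The choice $v=\psi\prod_{i\in S}|x_i|$ therefore gives

$$\langle f,H_-f\rangle\ge\sum_{i\in S}\int q_if^2. \tag{10}$$

By Eq. (2), the left sides of Eqs. (9) and (10) both equal $\omega I$, where $I=\langle f,h\rangle>0$. The Cauchy–Schwarz inequality and Eq. (9) give

$$I^2\le\int q_if^2\int h^2/q_i\le\frac{\omega I}{\omega_i^2}\int q_if^2.$$

Inserting this in Eq. (10), we obtain

$$\boxed{\ \omega^2\ge\sum_{i\in S}\omega_i^2.\ } \tag{11}$$

For example, every mode with the symmetry of the $xy$ scissors mode has $\omega^2\ge\omega_x^2+\omega_y^2$. Convexity is not required. The bound covers all traps $\frac12\sum_i\omega_i^2x_i^2+\sum_{ij}\eta_{ij}x_i^2x_j^2$ with $\eta_{ij}\ge0$.

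### B. Axial symmetry

Let $V=V(s,z)$ with $s=(x^2+y^2)^{1/2}$ and $\partial_sV\ge\omega_\perp^2s$. Then $q_\perp=-\partial_s\psi/(s\psi)=q_x$ is positive. In the sector with azimuthal number $m\ne0$, Eq. (8) gives, for $\chi=-\partial_s\psi$,

$$\frac{H_+\chi}{\chi}=\frac{\psi\,\partial_sV}{\chi}+\frac{m^2-1}{2s^2}\ge\frac{\omega_\perp^2}{q_\perp}.$$

Put $p=1$ if the mode is odd in $z$ and $V$ satisfies the assumption of Sec. III A in that direction. Otherwise put $p=0$. For $v=s^{|m|}|z|^p\psi$ we have $H_-v/v=|m|q_\perp+pq_z$. The same Cauchy–Schwarz step yields

$$\omega^2\ge|m|\,\omega_\perp^2+p\,\omega_z^2. \tag{12}$$

### C. Spherical symmetry

Let $V'(r)\ge\omega_0^2r$, $\chi=-\psi'$ and $q=\chi/(r\psi)>0$. In the sector $\ell\ge1$,

$$\frac{H_-(r^\ell\psi)}{r^\ell\psi}=\ell q,\qquad \frac{H_+\chi}{\chi}=\frac{V'}{rq}+\frac{(\ell-1)(\ell+2)}{2r^2}.$$

Consequently

$$\boxed{\ \omega\ge\sqrt\ell\,\omega_0.\ } \tag{13}$$

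The inequality is strict if $\ell\ge2$, or if $V'>\omega_0^2r$ for $r>0$.

The compression modes, $\ell=0$, have nodes and need a different argument, of Perron–Frobenius type. For radial $h\perp\psi$ define

$$M_h(r)=\int_{|\mathbf r'|<r}\psi h,\qquad Th=H_+^{-1}\left(H_-^{-1}h-c\psi\right),$$

with $c$ fixed by $Th\perp\psi$. The operator $T$ is compact, positive and symmetric for the scalar product $\langle h,H_-^{-1}\tilde h\rangle$. Its eigenvalues are $1/\omega^2$.

We first show that $T$ preserves the condition $M_h\ge0$. Write $H_-^{-1}h=\psi\varphi$. Then $2\pi r^2\rho\varphi'=-M_h\le0$, so the source $\psi(\varphi-c)$ changes sign at most once, from positive to negative.

On any maximal spherical shell where $Th$ has one strict sign, $H_+>0$ implies $\int_{\rm shell}(Th)\,\psi(\varphi-c)>0$. The source therefore takes that sign somewhere in the shell. Hence all positive shells lie inside all negative ones. Since $\int\psi\,Th=0$, this gives $M_{Th}\ge0$.

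Some $h$ with $M_h\ge0$ overlaps the lowest mode, since otherwise that mode would have constant $f/\psi$. Iterating $T$ on this $h$ shows that the lowest mode can be chosen with $M_h\ge0$.

Now $H_-(r^2\psi)=-2r\psi'-3\psi$ and $H_+\psi=2g\rho\psi$. Dilating the stationary equation gives $H_+(r\psi')=-[2(V-\mu+g\rho)+rV']\psi$. Together these give

$$H_+H_-(r^2\psi)=2(2V+rV'-g\rho-2\mu)\psi.$$

Taking the scalar product with the lowest mode $h$ and integrating by parts,

$$\omega^2\int_0^\infty rM_h\,dr=\int_0^\infty\left(V''+\frac{3V'}r-\frac{g\rho'}r\right)rM_h\,dr. \tag{14}$$

Suppose that $V''+3V'/r\ge4\omega_0^2$. Integration gives $V'\ge\omega_0^2r$, so $\rho'<0$. Every compression mode then satisfies

$$\boxed{\ \omega>2\omega_0.\ } \tag{15}$$

Equations (13) and (15) apply to the quartic trap for every $\eta\ge0$.

### D. Coupled modes without symmetry

We now assume only that the Hessian satisfies $(V_{ij})\ge\omega_0^2$ as a matrix. In this subsection subscripts on scalar functions denote derivatives, and repeated indices are summed. Write $\rho=e^{-U}$.

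We first show that $U$ is convex, following the work of Lions [11] and Korevaar [12] on bounded domains. Let $\psi_B$ be the ground state in a ball with Dirichlet boundary conditions. It is smooth and positive, with nonzero normal derivative on the boundary. The function $u=-\ln\psi_B$ satisfies

$$\nabla^2u=|\nabla u|^2+2\left(\mu_B-V-ge^{-2u}\right).$$

Korevaar's concavity maximum principle, with his boundary lemma [12], states that such a $u$ is convex if the right side is strictly increasing in $u$ and jointly concave in $(\mathbf r,u)$ at fixed $\nabla u$. Both conditions hold here.

As the ball grows, the $\psi_B$ form a minimizing sequence for the energy. They converge to $\psi$ by compactness and uniqueness. Log-concavity survives the limit, so $(U_{ij})\ge0$.

Next let $f=\psi\varphi$, with $\varphi$ smooth and compactly supported, and let $\mathcal L=-\nabla^2+\nabla U\cdot\nabla$. Then $H_-f=\frac12\psi\mathcal L\varphi$, so $2\langle f,H_-f\rangle=\int\rho|\nabla\varphi|^2$ and

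$$\mathcal K\equiv2\langle H_-f,H_+H_-f\rangle=\frac14\int\rho|\nabla\mathcal L\varphi|^2+g\int[\nabla\cdot(\rho\nabla\varphi)]^2. \tag{16}$$

We rearrange this by the calculus of Bakry and Émery [13]. The interaction part is the second variation familiar from McCann's displacement convexity [14]. The first term requires the identities

$$(\mathcal L\varphi)_i=\mathcal L\varphi_i+U_{ij}\varphi_j,\qquad \int\rho(\mathcal Lv)^2=\int\rho\,(v_{jk}v_{jk}+U_{jk}v_jv_k),$$

$$\varphi_i\mathcal L\varphi_j+\varphi_j\mathcal L\varphi_i=\mathcal L(\varphi_i\varphi_j)+2\varphi_{ik}\varphi_{jk}.$$

The quantum potential $Q=-\nabla^2\psi/2\psi=\frac14\nabla^2U-\frac18|\nabla U|^2$ satisfies $-4Q_{ij}=\mathcal LU_{ij}+U_{ik}U_{kj}$. Since $\mathcal L$ is symmetric for the weight $\rho$, expanding the square gives

$$\int\rho|\nabla\mathcal L\varphi|^2=\int\rho\left(\varphi_{ijk}\varphi_{ijk}+3U_{ij}\varphi_{ik}\varphi_{jk}-4Q_{ij}\varphi_i\varphi_j\right). \tag{17}$$

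For the second term, two integrations by parts give

$$\int[\nabla\cdot(\rho\nabla\varphi)]^2=\int\left\{\tfrac12\rho^2\left[(\nabla^2\varphi)^2+\varphi_{ij}\varphi_{ij}\right]-\rho\rho_{ij}\varphi_i\varphi_j\right\}. \tag{18}$$

The stationary equation reads $Q+g\rho=\mu-V$. Hence

$$\mathcal K=\int\rho\left\{V_{ij}\varphi_i\varphi_j+\frac{g\rho}2\left[(\nabla^2\varphi)^2+\varphi_{ij}\varphi_{ij}\right]+\frac34U_{ij}\varphi_{ik}\varphi_{jk}+\frac14\varphi_{ijk}\varphi_{ijk}\right\}. \tag{19}$$

All terms after the first are nonnegative, so $\mathcal K\ge2\omega_0^2\langle f,H_-f\rangle$. Radial cutoffs extend this inequality to rapidly decaying $f$. A mode has $\mathcal K=2\omega^2\langle f,H_-f\rangle$, and therefore

$$\boxed{\ \omega\ge\omega_0\quad\text{for every mode and every }g>0.\ } \tag{20}$$

For the ideal gas this follows from the work of Brascamp and Lieb [15].

Equation (19) also controls the parity class that Eq. (11) omits. Let $V$ and $\varphi$ be even in all three coordinates. The pressure tensor $\Pi_{ij}=\frac12g\rho^2\delta_{ij}+\frac14\rho U_{ij}$ is positive and satisfies $\partial_j\Pi_{ij}=-\rho V_i$. For fixed $k$, not summed, write $\varphi_k=x_kv$. Integration by parts gives

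$$\int\Pi_{ij}\varphi_{ik}\varphi_{jk}=\int x_k^2\Pi_{ij}v_iv_j+\int\rho\,x_kV_kv^2\ge\omega_0^2\int\rho\varphi_k^2.$$

The terms after the first in Eq. (19) are at least the sum of these expressions over $k$. Thus the fully even modes obey

$$\omega\ge\sqrt2\,\omega_0. \tag{21}$$

### E. Discussion

None of the constants can be improved, as harmonic traps show. The center-of-mass mode attains Eq. (20). The right sides of Eqs. (11)–(13) and (21) are the TF values for $\delta\rho\propto\prod_{i\in S}x_i$, $s^{|m|}z^pe^{im\phi}$, $r^\ell Y_{\ell m}$ and $x^2-y^2$, and are approached as $g\to\infty$ [1]. Equation (15) is approached as $g\to0$.

Equation (20) has a many-body consequence. Consider $N$ bosons with pair potential $N^2v(N\mathbf r)$, where $v\ge0$ is radial, integrable and compactly supported. Theorem 1 of Nam and Triay [4] states that, as $N\to\infty$, the low excitation energies converge to finite sums of the positive eigenvalues of $(H_-^{1/2}H_+H_-^{1/2})^{1/2}$. These eigenvalues are the frequencies in Eq. (2). In the traps of Sec. III D, the limiting many-body gap is therefore at least $\omega_0$, whatever the scattering length.

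## IV. Quartic Potential

We turn to the model of Ref. [8], which is Eq. (3) with $V=\omega_0^2(r^2+\eta r^4)/2$ and either sign of $\eta$. As in Ref. [6], we scale by the true cloud radius. With $\epsilon=\eta r_0^2$,

$$W=\tfrac12(1-\xi)[1+\epsilon(1+\xi)],\qquad \epsilon=\tfrac12\left(\sqrt{1+4\tilde\eta}-1\right). \tag{22}$$

At $\tilde\eta_c=-1/4$, where $\epsilon=-1/2$, the chemical potential reaches the rim of the trap. Below this value no confined cloud exists.

For $\tilde\eta>\tilde\eta_c$, the $\Omega_{n\ell}$ are the min–max values of $\int W|\nabla\delta\rho|^2/\int|\delta\rho|^2$ on the unit ball. The bracket in Eq. (22) is positive and strictly increasing in $\epsilon$. Hence every frequency is real and strictly increasing in $\tilde\eta$, and

$$\min(1+\epsilon,1+2\epsilon)\,E_n\le\Omega_{n\ell}\le\max(1+\epsilon,1+2\epsilon)\,E_n. \tag{23}$$

There is one branch for each $(n,\ell)$, and it crosses its harmonic value only at $\tilde\eta=0$.

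To find the dispersion law, write the operator in Eq. (4) as $A_0+\epsilon A_1$. Direct substitution gives

$$A_1\xi^n=c_n\xi^{n+1}-2n(n+\alpha)\xi^{n-1},\qquad c_n=E_n+2n+\ell. \tag{24}$$

Since $A_1$ is symmetric and raises the degree by at most one, it is tridiagonal in the normalized $P_n$. This is a known property of Heun operators [16]. Comparing the two leading coefficients of $A_1P_n$ and using Eq. (6), we find its diagonal and off-diagonal elements:

$$D_n=c_n\sigma_{n+1}-c_{n-1}\sigma_n,\qquad B_n=\frac{c_n\sigma_{n+1}}{\sqrt{(2n+\alpha+2)^2-1}}. \tag{25}$$

The secular determinants of the $k\times k$ truncations obey

$$\Delta_{k+1}=(\Omega-E_k-\epsilon D_k)\Delta_k-\epsilon^2B_{k-1}^2\Delta_{k-1},\qquad \Delta_0=1,\quad\Delta_{-1}=0. \tag{26}$$

Polynomials are dense in the energy norm. By the Rayleigh–Ritz principle, the $(n+1)$th smallest zero of $\Delta_k$ decreases to the exact $\Omega_{n\ell}$ as $k\to\infty$, for every $\tilde\eta>\tilde\eta_c$. For weak anharmonicity,

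$$\Omega_{n\ell}=E_n+D_n\tilde\eta+O(\tilde\eta^2). \tag{27}$$

Reference [8] instead uses a nonsymmetric $2\times2$ system for two power-series coefficients, which is the origin of its two branches and complex roots. That system does not represent Eq. (4). For the $\ell=3$ surface mode at $\tilde\eta=0$, for instance, it gives $\Omega=5$ or $6$ rather than $3$.

### A. Critical point

For $\epsilon<0$ define

$$t=1-\xi,\qquad \delta=\frac{1+2\epsilon}{|\epsilon|},\qquad L=\ln\frac1\delta,\qquad \Lambda=\frac{\Omega}{2|\epsilon|}=\frac14+\kappa^2.$$

Near the critical point $\delta\simeq4(\tilde\eta-\tilde\eta_c)^{1/2}$ and $2|\epsilon|=1+O(\delta)$. Equation (4) becomes

$$-\xi^{-\alpha}\left[\xi^{\alpha+1}t(t+\delta)y'\right]'+\ell\left(t+\tfrac\delta2\right)y=\Lambda y. \tag{28}$$

At $\delta=0$ this has three regular singular points. The exponents are $(0,-\alpha)$ at $\xi=0$, $-\frac12\pm i\kappa$ at $\xi=1$, and $(a+\frac12,b+\frac12)$ at infinity, where

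$$a,b=\tfrac12\left[\ell+\tfrac32\mp\sqrt{\left(\ell+\tfrac12\right)^2+6}\right],\qquad ab=\frac{\ell-2}2. \tag{29}$$

The solution regular at the center is therefore the hypergeometric function

$$y=t^{-1/2+i\kappa}F(a+i\kappa,b+i\kappa;\alpha+1;\xi). \tag{30}$$

Note that $-1<a<0$ for $\ell=0,1$, that $a=0$ for $\ell=2$, and that $a>0$ for $\ell\ge3$.

*Eigenvalues below $1/4$.* Set $\kappa=0$ in Eq. (30). For $\ell\ge2$ the series $F$ is positive. For $\ell=0,1$ all its coefficients after the first are negative, and it diverges at $\xi=1$ because $a+b=\alpha+1$. It then has exactly one zero.

The quadratic form of Eq. (28) increases with $\delta$. Functions vanishing near $t=0$ are dense in its domain, by a logarithmic cutoff. Jacobi's identity for the $\delta=0$ form shows that the Rayleigh quotient is at least $1/4$, provided that $y$ vanishes at the zero of $F$ when there is one. Thus there is no eigenvalue below $1/4$ for $\ell\ge2$, and at most one for $\ell=0,1$.

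For $\ell=0$ that eigenvalue is the trivial $\Lambda=0$. For $\ell=1$, choose $i\kappa=-a$ in Eq. (30). This gives the positive, square-integrable solution $y=t^{-1/2-a}$, so Jacobi's identity implies $\Lambda\ge\frac14-a^2$. The same function, held constant for $t<\delta$, has Rayleigh quotient $\frac14-a^2+O(\delta^{2|a|})$. Since $a=(5-\sqrt{33})/4$, the dipole mode obeys

$$\boxed{\ \frac{\omega_{01}^2}{\omega_0^2}=\frac{5\sqrt{33}-27}{8}+O\!\left(\delta^{(\sqrt{33}-5)/2}\right).\ } \tag{31}$$

*Eigenvalues above $1/4$.* Fix $\ell$ and a constant $K$, and allow complex $\kappa$ with $|\kappa|\le K/L$. In the variable $t/\delta$, Eq. (28) tends to Legendre's equation as $\delta\to0$. Its solution regular at the edge is $F(\frac12+i\kappa,\frac12-i\kappa;1;-t/\delta)$. We match this to Eq. (30) at $t=\sqrt\delta$.

To control the error, put $\tau=\ln t$, $Z=t^{1/2}y$ and $J=t^{1/2}(t+\delta)\xi^{\alpha+1}dy/dt$. Equation (28) is equivalent to the traceless system

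$$\frac{dZ}{d\tau}=\frac Z2+\frac{J}{\xi^{\alpha+1}(1+\delta/t)},\qquad \frac{dJ}{d\tau}=-\frac J2-\xi^\alpha\left[\Lambda-\ell\left(t+\tfrac\delta2\right)\right]Z. \tag{32}$$

On $\sqrt\delta\le t\le\frac12$ its coefficients differ from those at $\delta=0$ by $O(\delta/t)$. On $\delta\le t\le\sqrt\delta$ they differ from those of the Legendre system by $O(t)$. Both differences have integral $O(\sqrt\delta)$ in $\tau$.

Each comparison system has a fundamental pair behaving as $\cos\kappa\tau$ and $\kappa^{-1}\sin\kappa\tau$, with $\tau$ shifted by $L$ in the Legendre case. Its solutions are thus $O(L)$ and its propagator is $O(L^2)$. On the end intervals $t\ge\frac12$ and $t\le\delta$, the regular solutions depend analytically on $\delta$ in the variables $\xi$ and $t/\delta$, and so change by $O(\delta)$.

Gronwall's inequality and the hypergeometric connection formulas now give the two regular solutions at $t=\sqrt\delta$. After rescaling the edge solution by $\delta^{-1/2}$, they are

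$$Z_{\rm c}=\frac{G_{\rm c}(\kappa)t^{-i\kappa}-G_{\rm c}(-\kappa)t^{i\kappa}}{2i\kappa},\qquad Z_{\rm e}=\frac{G_{\rm e}(\kappa)(t/\delta)^{i\kappa}-G_{\rm e}(-\kappa)(t/\delta)^{-i\kappa}}{2i\kappa},$$

with errors $O(L^3\sqrt\delta)$ in $Z$ and $dZ/d\tau$. Here

$$G_{\rm c}=\frac{\Gamma(\alpha+1)\Gamma(1+2i\kappa)}{\Gamma(a+i\kappa)\Gamma(b+i\kappa)},\qquad G_{\rm e}=\frac{\Gamma(1+2i\kappa)}{\Gamma(\frac12+i\kappa)^2}.$$

The eigenvalues are the zeros of the Wronskian, which is analytic in $\kappa^2$. With $G=G_{\rm c}G_{\rm e}$, it equals

$$\mathcal W=\frac{G(\kappa)e^{i\kappa L}-G(-\kappa)e^{-i\kappa L}}{2i\kappa}+O(L^4\sqrt\delta). \tag{33}$$

Put $k=\kappa L$. If $\ell\ne2$, then $G(0)\ne0$ and $\mathcal W/L\to G(0)\sin k/k$ uniformly for $|k|\le K$. If $\ell=2$, then $G$ has a simple zero at the origin and $\mathcal W$ tends to a nonzero multiple of $\cos k$.

By Hurwitz's theorem there is exactly one eigenvalue near each positive zero of the limit, and no other in this range. Our count of the eigenvalues below $1/4$ fixes the labels. Mode $(n,\ell)$ has $k\to\pi\nu$, where

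$$\nu=\begin{cases}n,&\ell=0,1\quad(n\ge1),\\ n+\frac12,&\ell=2,\\ n+1,&\ell\ge3.\end{cases} \tag{34}$$

For real $\kappa$, expanding the phase of $G$ in Eq. (33) gives $\kappa(L+C_\ell)=\pi\nu+O(L^{-3})$, with

$$C_\ell=4\ln2+2\Psi(1)-\Psi(a)-\Psi(b).$$

Here $\Psi$ is the digamma function. For $\ell=2$, $\Psi(a)$ is replaced by $\Psi(1)$, because $1/\Gamma(i\kappa)=i\kappa/\Gamma(1+i\kappa)$. Every fixed mode other than the dipole therefore satisfies

$$\boxed{\ \frac{\omega_{n\ell}^2}{\omega_0^2}=\frac14+\frac{\pi^2\nu^2}{(L+C_\ell)^2}+O(L^{-5}).\ } \tag{35}$$

Physically, the density at the critical point vanishes quadratically at the edge. The time sound needs to reach the edge diverges like $L$, and the level spacing closes.

### B. Surface modes

For $n=0$, Eq. (25) gives $D_0=2\ell(2\ell+3)/(2\ell+5)$, which agrees with Ref. [6]. Equation (23) and the first truncation of Eq. (26) give, for all $\tilde\eta\ge0$,

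$$\ell(1+\epsilon)\le\Omega_{0\ell}\le\ell\left(1+2\epsilon\,\frac{2\ell+3}{2\ell+5}\right). \tag{36}$$

At the critical point the surface modes behave in three ways. The dipole stays isolated at $0.464\,\omega_0$. The quadrupole is marginal, with $\nu=\frac12$ and $C_2=6\ln2-46/15$. All higher multipoles have $\nu=1$, so their distance from $\omega_0/2$ is asymptotically four times that of the quadrupole.

### C. Compression modes

For $\ell=0$, Eq. (27) becomes

$$\Omega_{n0}=n(2n+3)\left[1+\frac{24n^2+36n+10}{(4n+1)(4n+5)}\,\tilde\eta+O(\tilde\eta^2)\right]. \tag{37}$$

The case $n=1$ gives $5+70\tilde\eta/9$, again in agreement with Ref. [6]. The monopole frequency thus depends on the anharmonicity, contrary to Ref. [8]. For $n=2$ and $\tilde\eta=0.3$, where Ref. [8] finds a complex frequency, Eq. (23) gives $4.16<\omega/\omega_0<4.56$. Near $\tilde\eta_c$ all compression modes follow Eq. (35), with $\nu=n$ and $C_0=6\ln2-3$.

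## V. Conclusion

Anharmonicity that stiffens a trap does not destabilize a repulsive condensate. Its Bogoliubov frequencies obey optimal lower bounds that are independent of the interaction strength and that complement the upper bounds from sum rules. In the TF theory of the quartic trap, every frequency increases with $\tilde\eta$, and the only critical value is $\tilde\eta_c=-1/4$. There the dipole remains isolated while all other modes collapse logarithmically onto $\omega_0/2$.

The critical laws assume that the TF limit is taken first. At finite atom number a cloud with $\eta<0$ is metastable, and we expect quantum pressure and tunneling to cut off the logarithm. That crossover remains open, as do sharp bounds on the higher radial overtones at finite interaction strength.
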